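\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\fro}{\mathrm{F}}
\newcommand{\Xn}{\bm X^{\natural}}
\newcommand{\Sn}{\bm S^{\natural}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Robust Low-Rank Tensor Completion\\ at the Conjectured Computational Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
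\maketitle

\begin{abstract}
We consider the recovery of a $\mu$-incoherent $n\times n\times n$ tensor of multilinear rank $r$ from random entries, some of which are overwritten by an adversary who sees the sample. We give a polynomial-time algorithm, Trimmed Moment Descent (TMD), that converges linearly to the tensor from $\cO((\mu rn)^{3/2}\log^6n)$ entries. It tolerates a fraction $c/(\mu r)^2$ of outliers in every slice and amplifies arbitrary dense noise by only a constant. None of these bounds involves a condition number. The outlier fraction is optimal up to a constant. The exponent $3/2$ is optimal for polynomial-time algorithms, jointly in $\mu$, $r$ and $n$, if planted noisy 3-XOR is hard below its conjectured threshold. To our knowledge, the sample bound is new even without outliers and noise.
\end{abstract}

\section{Introduction}

Low-rank tensors are a standard model for data with more than two indices. A \emph{mode-$\ell$ fiber} of $\bm X\in\R^{n\times n\times n}$ is a vector obtained by varying only the $\ell$-th index. A \emph{slice} is one of the $3n$ matrices obtained by fixing one index. We write $\bm X\times_\ell\bm A$ for the result of applying the matrix $\bm A$ to every mode-$\ell$ fiber. The tensor has multilinear rank at most $r$ if the fibers of each mode span at most $r$ dimensions. Equivalently,
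\[
\bm X=\bm G\times_1\bm U_1\times_2\bm U_2\times_3\bm U_3,\qquad \bm G\in\R^{r\times r\times r},\quad \bm U_\ell\in\R^{n\times r}.
\]
This covers every sum of $r$ rank-one tensors. Such models are used in chemometrics, signal processing and data mining \cite{KB}, where two defects of the data tend to occur together.
\begin{enumerate}
\item \textit{Missing entries.} Only a small part of the $n^3$ entries is recorded. For bounded rank, about $n^{3/2}$ entries are believed to be necessary for any efficient noise-tolerant method \cite{BM}. At that density most fibers contain no observation.
\item \textit{Gross errors.} Some recorded values are unrelated to the truth, and their positions need not be random.
\end{enumerate}
The robust tensor completion (RTC) problem is to recover a low-rank tensor $\Xn$ from
\begin{equation}\label{eq:model}
\bm Y=\Pi_\Omega(\Xn+\bm N)+\Sn .
\end{equation}
Here $\Pi_\Omega$ sets the entries outside the observed set $\Omega\subseteq[n]^3$ to zero, $\Sn$ is a sparse outlier tensor supported in $\Omega$, and $\bm N$ is dense noise.

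For incoherent matrices, the sampling rate needed for completion is $\mu r/n$ up to logarithms, whatever the singular values are \cite{CT,Chen}. We ask what the corresponding rate is for efficient completion of third-order tensors, and how many outliers can be removed at that rate. Our answers are $(\mu r/n)^{3/2}$ and a fraction of order $(\mu r)^{-2}$ per slice.

\subsection{Assumptions and notation}

\begin{assumption}[Bernoulli sampling]\label{as:samp}
The events $\{e\in\Omega\}$, $e\in[n]^3$, are independent and have probability $p$.
\end{assumption}

\begin{assumption}[$\mu$-incoherence]\label{as:inc}
The tensor $\Xn\neq\bm0$ is fixed and has multilinear rank at most $r$. The orthogonal projectors $\bm P_\ell$ onto the spans of its mode-$\ell$ fibers satisfy
\[
\|\bm P_\ell\bm e_i\|_2\le a:=\sqrt{\mu r/n}\qquad(\ell\in[3],\ i\in[n]).
\]
\end{assumption}

Necessarily $a^2\ge1/n$, and we may assume $a\le1$. Nothing is assumed about the core $\bm G$. In particular, the condition number $\kappa$ of the unfoldings of $\Xn$ is arbitrary. Tensors with unequal sides are covered by padding with zeros.

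\begin{assumption}[$\alpha p$-sparsity and noise]\label{as:sparse}
Every slice of $\Sn$ has at most $s:=\alpha pn^2$ nonzero entries, and $p^{-1/2}\|\Pi_\Omega\bm N\|_\fro\le\zeta$.
\end{assumption}

A slice contains about $pn^2$ observations, so $\alpha$ is the corrupted fraction. Both $\Sn$ and $\bm N$ may depend on $\Omega$ and $\Xn$ in any way.

We write $\|\cdot\|_\fro$ for the Frobenius norm, $\|\cdot\|_2$ for the Euclidean or spectral norm, and
\[
\|\bm X\|_\Omega:=p^{-1/2}\|\Pi_\Omega\bm X\|_\fro .
\]
Positions are written $e=(e_1,e_2,e_3)$ or $(i,j,k)$, and $\bm e_i$ is a standard basis vector. The $\epsilon_e$ are independent uniform signs. The letter $C$ denotes absolute constants that may change from line to line, and $n\ge2$.

\subsection{Related work and main contributions}

Completing an $n\times n^2$ unfolding as a matrix takes about $\mu rn^2$ entries. Tensors of even order can be reshaped into square matrices \cite{MHWG}, but order three cannot. The tensor nuclear norm needs fewer samples \cite{YZ} and is NP-hard to compute. Barak and Moitra \cite{BM} reached the order $n^{3/2}$ in polynomial time with a sum-of-squares relaxation, and they related this exponent to 3-XOR. Their recovery is approximate: the error decreases only polynomially with the number of samples. The same is true of the spectral estimates in \cite{MS}.

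Exact recovery at the order $n^{3/2}$ is known for sums of orthogonal rank-one tensors \cite{JO,PS} and for sums with robustly independent components \cite{LM}. Potechin and Steurer \cite{PS} need only $rn^{3/2}$ entries, up to logarithms, when the components are orthogonal and each is entrywise flat. On that subclass, with clean data, their bound is smaller than ours by $\sqrt r$. For general incoherent tensors, the closest results are those of Xia and Yuan \cite{XY} and Tong et al.\ \cite{Tong}. Their leading terms are $r^{7/2}n^{3/2}$ and $r^{5/2}n^{3/2}$, multiplied by powers of $\kappa$, $\mu$ and $\log n$. Neither allows outliers. Both start from products of pairs of observations that share a fiber. For bounded $\mu r$ and $p$ near $n^{-3/2}$, a slice contains only polylogarithmically many observations in such pairs, so the adversary of Assumption~\ref{as:sparse} can overwrite all of them.

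With outliers, convex programs built on unfoldings \cite{HMGW} need at least order $n^2$ entries. Fast non-convex methods are available for fully observed tensors \cite{CLX,Dong}; for example, \cite{Dong} tolerates a fraction of order $1/(\mu^2r^3\kappa)$ in each fiber. For the matrix case, see \cite{Yi,WW} on outliers, \cite{Kelner} on arbitrary dense noise, and \cite{CLY} on near-optimal non-convex completion.

Our starting point is the Hankel Structured Gradient Descent (HSGD) method of Cai, Cai and You \cite{HSGD}, which builds on Yi et al.\ \cite{Yi}. HSGD alternates two steps. It discards more large residuals than there are outliers, and it updates a factorization whose factors are confined to incoherence sets. Its sampling inequalities hold uniformly over those sets, so one sample serves for all iterations and for all outlier patterns. We carry this scheme over to tensors. The gradient step is replaced by least squares over a convex relaxation of the incoherent factorizations \emph{near the current iterate}. Our contributions are as follows.
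\begin{enumerate}
\item TMD needs $\cO((\mu rn)^{3/2}\log^6n)$ samples and runs in polynomial time, with no dependence on $\kappa$.
\item At this sample size it tolerates $\alpha\le c/(\mu r)^2$. After $K$ iterations its error is $\cO(2^{-K}\|\Xn\|_\fro+\zeta)$.
\item The outlier fraction is optimal, and the sampling exponent is optimal under a standard hardness hypothesis (Section~\ref{sec:opt}).
\end{enumerate}

The main new step is a restricted isometry bound for the localized relaxation at $p\approx a^3$ (Lemmas~\ref{lem:struct}--\ref{lem:rip}). Its proof uses several known techniques. The Cauchy--Schwarz step for odd order is as in \cite{BM}. The separate treatment of heavy pairs and the degree regularization come from semirandom refutation \cite{AGK,HKM}. Passing from worst-case Rademacher averages to bounds on squared errors is an idea of \cite{SST}, which we implement with a lemma from \cite{AHHM} and a level-set count similar to that of \cite{HR}.

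\section{Proposed method}

TMD maintains an estimate $\bm X^{(t)}$ and a radius $\Delta_t$ that bounds its error. Fix
\[
\theta:=10^{-3},\qquad\gamma:=1+3/\theta^2 .
\]
We describe the two updates first and the initialization last.

\medskip
\textbf{Iterative updates on outliers.}
For $\bm R$ supported in $\Omega$, order the observed positions in each slice by decreasing $|R_e|$, breaking ties by a fixed rule. Call $e$ \emph{selected} if it is among the first $\lfloor\gamma s\rfloor$ positions in all three slices that contain it. The sparsification operator $\Gamma$ keeps the selected entries of $\bm R$ and sets the others to zero. We take
\begin{equation}\label{eq:S}
\bm S^{(t+1)}=\Gamma\big(\bm Y-\Pi_\Omega\bm X^{(t)}\big).
\end{equation}
As in \cite{Yi,HSGD}, the factor $\gamma$ ensures that every missed outlier is dominated by many clean residuals.

\medskip
\textbf{Iterative updates on the low-rank tensor.}
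Suppose that $\|\bm W-\Xn\|_\fro\le\Delta$. Then $\Xn$ has a factorization
\[
\bm D\times_1\bm L_1\times_2\bm L_2\times_3\bm L_3
\]
in which the $\bm L_\ell$ are symmetric contractions with columns of norm at most $a$, and both $\bm D$ and $\bm D\times_\ell\bm L_\ell$ are close to $\bm W$. Indeed, one can take $\bm D=\Xn$ and $\bm L_\ell=\bm P_\ell$. We use a moment relaxation \cite{Las} of this description.

Regard the entries of the $n\times n\times n$ tensor $\bm D$ and of the symmetric $n\times n$ matrices $\bm L_\ell$ as indeterminates. Let $\pE$ be a linear functional on the real polynomials of degree at most $8$, with $\pE1=1$ and $\pE g^2\ge0$ for $\deg g\le4$. For an array $\bm v$ of polynomials of degree at most $4$, put
\[
\tn{\bm v}:=\Big(\pE\sum\nolimits_x v_x^2\Big)^{1/2}.
\]
This is the seminorm of a positive semidefinite bilinear form, so it obeys the triangle and Cauchy--Schwarz inequalities. Call $\pE$ \emph{$(\bm W,\Delta)$-admissible} if
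\begin{align}
\tn{\bm L_\ell\bm v}&\le\tn{\bm v}, & \tn{g\,\bm L_\ell\bm e_i}&\le a\tn{g},\label{eq:c1}\\
\tn{g\,(\bm D-\bm W)}&\le2\Delta\tn{g}, & \tn{\bm D\times_\ell\bm L_\ell-\bm W}&\le2\Delta\label{eq:c2}
\end{align}
for all $\ell$ and $i$, all polynomials $g$ of degree at most $3$, and all vectors $\bm v$ of such polynomials. After squaring, these conditions are linear matrix inequalities of polynomial size in $\pE$. Define the convex set
\[
\cK(\bm W,\Delta):=\big\{\pE[\bm D\times_1\bm L_1\times_2\bm L_2\times_3\bm L_3]\ :\ \pE\text{ is $(\bm W,\Delta)$-admissible}\big\}.
\]
Evaluation at $(\Xn,\bm P_1,\bm P_2,\bm P_3)$ is admissible, so $\Xn\in\cK(\bm W,\Delta)$. The update chooses any $\bm X^{(t+1)}\in\cK(\bm X^{(t)},\Delta_t)$ with
\begin{equation}\label{eq:X}
\|\bm Y-\bm S^{(t+1)}-\bm X^{(t+1)}\|_\Omega\le\min_{\bm X\in\cK(\bm X^{(t)},\Delta_t)}\|\bm Y-\bm S^{(t+1)}-\bm X\|_\Omega+\theta\Delta_t .
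\end{equation}

\medskip
\textbf{Initialization.}
No spectral estimate is needed. We start from zero and read the initial radius off the trimmed data:
\begin{equation}\label{eq:init}
\bm X^{(0)}=\bm0,\qquad\Delta_0=8\|\bm Y-\Gamma(\bm Y)\|_\Omega+16\zeta .
\end{equation}

\begin{algorithm}[h]
\caption{\textbf{T}rimmed \textbf{M}oment \textbf{D}escent (TMD)}
\begin{algorithmic}[1]
\State \textbf{Input:} data $\bm Y$ and $\Omega$; parameters $p,a,\alpha,\zeta$; number of iterations $K$.
\State Set $\bm X^{(0)}$ and $\Delta_0$ by \eqref{eq:init}.
\For{$t=0,\dots,K-1$}
\State Compute $\bm S^{(t+1)}$ by \eqref{eq:S}.
\State Compute $\bm X^{(t+1)}$ by \eqref{eq:X}.
\State $\Delta_{t+1}=\Delta_t/2+24\zeta$.
\EndFor
\State \textbf{Output:} $\bm X^{(K)}$.
\end{algorithmic}
\end{algorithm}

\subsection{Recovery guarantee}

The results below hold under Assumptions~\ref{as:samp}--\ref{as:sparse} with
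\begin{equation}\label{eq:cond}
p\ge\min\Big\{1,\ C_0\Big(\frac{\mu r}{n}\Big)^{3/2}\log^6n\Big\},\qquad0<\alpha\le\frac{c_0}{(\mu r)^2},
\end{equation}
where $C_0$ is a large absolute constant and $c_0=10^{-16}$. We have not optimized the constants. All the results hold on a single event of probability at least $1-n^{-2}$, that of Lemma~\ref{lem:rip}. This event does not depend on $\Sn$ or $\bm N$.

\begin{theorem}[Linear convergence]\label{thm:conv}
On this event, if $\Delta_0\ge\|\Xn\|_\fro$, then for every $t\ge0$,
\[
\|\bm X^{(t)}-\Xn\|_\fro\le\Delta_t=2^{-t}\Delta_0+48(1-2^{-t})\zeta .
\]
The first $K$ iterations can be computed with $(nK)^{\cO(1)}$ real arithmetic operations.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

\begin{theorem}[Initialization]\label{thm:init}
On the same event, $\|\Xn\|_\fro\le\Delta_0\le49\|\Xn\|_\fro+32\zeta$.
\end{theorem}
\begin{proof}
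See Appendix~\ref{app:init}.
\end{proof}

Substituting the second theorem into the first gives the main result.

\begin{corollary}\label{cor:main}
Suppose that Assumptions~\ref{as:samp} and~\ref{as:inc} and condition \eqref{eq:cond} hold. With probability at least $1-n^{-2}$, for all $\Sn$ and $\bm N$ satisfying Assumption~\ref{as:sparse}, TMD runs in time $(nK)^{\cO(1)}$ and
\[
\|\bm X^{(K)}-\Xn\|_\fro\le49\cdot2^{-K}\|\Xn\|_\fro+48\,\zeta .
\]
\end{corollary}

\begin{remark}
If $\zeta=0$, then relative error $\varepsilon$ is reached in $\cO(\log\varepsilon^{-1})$ iterations. The number of samples does not depend on $\varepsilon$, and the number of iterations does not depend on the size of the outliers.
\end{remark}

\begin{remark}
The case $p=1$ is tensor robust principal component analysis. A bound on the outlier fraction of every fiber implies the same bound for every slice. Thus, up to constants, Corollary~\ref{cor:main} improves the tolerance of \cite{Dong} by a factor $r\kappa$, at a much higher computational cost.
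\end{remark}

\section{Optimality of the guarantee}\label{sec:opt}

One family of tensors limits both conditions in \eqref{eq:cond}. Let $\mu\ge1$, and suppose that $n_0:=n/(\mu r)$ is an integer. For $\bm x,\bm y,\bm z\in\{\pm1\}^{n_0}$, let $\bm T(\bm x,\bm y,\bm z)$ consist of $r$ disjoint diagonal blocks of side $n_0$, with zeros elsewhere. The first block is $\bm x\otimes\bm y\otimes\bm z$, and the other blocks are all ones. This tensor satisfies Assumption~\ref{as:inc} with $a^2=1/n_0$, and $\kappa=1$.

For the sampling rate we use the following form of the conjectured hardness of planted noisy 3-XOR. See \cite{Alek,FPV} for the conjecture and \cite{Sch,FPV} for lower bounds in restricted models.

\begin{hypothesis}\label{hyp}
Fix $\eta,\delta\in(0,1/2)$, and let $\bm x,\bm y,\bm z$ be uniform in $\{\pm1\}^{n_0}$. Reveal each entry of $\bm x\otimes\bm y\otimes\bm z$ with probability $n_0^{-3/2-\delta}$, and negate each revealed value with probability $\eta$, all independently. Then every polynomial-time algorithm recovers $\bm x\otimes\bm y\otimes\bm z$ with probability $o(1)$ as $n_0\to\infty$.
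\end{hypothesis}

\begin{proposition}
\begin{enumerate}
\item[(i)] Let $\alpha\ge2/(\mu r)^2$ and $\zeta=0$. There are two distinct tensors satisfying Assumption~\ref{as:inc} that, with probability at least $1-\exp(-pn_0^2/3)$, can produce the same data $\bm Y$ under Assumption~\ref{as:sparse}.
\item[(ii)] Assume Hypothesis~\ref{hyp}. Fix $c>0$ and $\delta\in(0,1/2)$, and let $n\to\infty$ with $\mu r\le n^{1-\delta}$. Put $p=(\mu r/n)^{3/2+\delta}$, $\alpha=c/(\mu r)^2$ and $\zeta=0$. No polynomial-time algorithm achieves relative error $n^{-2}$ with probability $2/3$ on all such instances.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Negating $x_1$ changes $n_0^2$ entries of $\bm T$. By the Chernoff bound, with the stated probability at most $2pn_0^2\le s$ of them are observed. The observed difference is then a valid outlier tensor.

(ii) Take an instance of Hypothesis~\ref{hyp} with $\eta=\min\{c/2,1/4\}$ as the first block. All other entries of $\bm T$ are known, so we can sample them ourselves at the rate $p=n_0^{-3/2-\delta}$. With probability at least $1-3n_0\exp(-\eta n_0^{1/2-\delta}/3)$, every slice contains at most $2\eta pn_0^2\le s$ negated values. Since $\|\bm T\|_\fro\le n^{3/2}$, relative error $n^{-2}$ determines every sign. The running time is polynomial in $n_0$ because $n\le n_0^{1/\delta}$.
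\end{proof}

Part (ii) relies on the outliers. Without them, this family can be completed by Gaussian elimination over $\mathbb F_2$, and we claim no lower bound for clean data.

\section{Concluding remarks}

Third-order tensors can be completed in polynomial time at the rate $(\mu r/n)^{3/2}$, up to logarithms, for every condition number and with the optimal order of adversarial outliers. Under Hypothesis~\ref{hyp}, this determines the sampling exponent of efficient RTC. The result is theoretical. The semidefinite programs are too large for practical use, and we report no experiments. It remains open to obtain the same guarantee with a first-order method, and to prove the analogous bound $(\mu r/n)^{d/2}$ for odd orders $d\ge5$.

\appendix

\section{Proofs of theoretical results}

We collect all the normalized errors that an update can produce into one set:
\[
\cE:=\Big\{\frac{\bm X-\Xn}{11\Delta}\ :\ \Delta>0,\ \ \|\bm W-\Xn\|_\fro\le\Delta,\ \ \bm X\in\cK(\bm W,\Delta)\Big\}.
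\]
This set does not depend on $\Omega$. For $\sigma\subseteq[3]$, let $\bm E^\sigma$ be obtained from $\bm E$ by applying $\bm I-\bm P_\ell$ in each mode $\ell\in\sigma$ and $\bm P_\ell$ in each mode $\ell\notin\sigma$. The maps $\bm E\mapsto\bm E^\sigma$ are orthogonal projections, and $\bm E=\sum_\sigma\bm E^\sigma$. Also $(\Xn)^\sigma=\bm0$ for $\sigma\neq\emptyset$.

\subsection{Technical lemmas}

The first lemma shows that a component with $|\sigma|\ge2$ has one representation for each mode in $\sigma$. At every entry we will use the representation with the smallest weight.

\begin{lemma}\label{lem:struct}
Every $\bm E\in\cE$ satisfies $\|\bm E\|_\fro\le1$. Moreover, there are weights $w_{\ell,i}\ge0$ with $\sum_iw_{\ell,i}^2\le1$ for each $\ell$, such that the following statements hold, together with their analogues under all permutations of the modes. All vectors and matrices in them are real, of unrestricted dimension.
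\begin{enumerate}
\item[(a)] If $\sigma\subseteq\{1\}$, then $|E^\sigma_{ijk}|\le a^2\|\bm E^\sigma_{i::}\|_\fro$.
\item[(b)] If $\sigma=\{1,2\}$, then $E^\sigma_{ijk}=\bar{\bm f}_j^\top\bar{\bm G}_i\bm P_3\bm e_k$, where $\|\bar{\bm f}_j\|_2\le2a$ and $\|\bar{\bm G}_i\|_\fro\le w_{1,i}$.
\item[(c)] If $\sigma=[3]$, then $E^\sigma_{ijk}=\langle\bm x_{ij},\bar{\bm h}_k\rangle=\langle\bm y_{ik},\bar{\bm f}_j\rangle$, where
\[
\|\bar{\bm f}_j\|_2,\ \|\bar{\bm h}_k\|_2\le2a,\qquad\|\bm x_{ij}\|_2,\ \|\bm y_{ik}\|_2\le2aw_{1,i}.
\]
\item[(d)] If $\sigma=[3]$, there are vectors $\bm\phi_{jj'}$ and $\bm\psi_{kk'}$ such that, for all $i$, all $w\ge w_{1,i}$ and all $\bm Z\in\R^{n\times n}$,
\[
\Big(\sum_{j,k}Z_{jk}E^\sigma_{ijk}\Big)^2\le w^2\sum_{j,k,j',k'}Z_{jk}Z_{j'k'}\langle\bm\phi_{jj'},\bm\psi_{kk'}\rangle .
\]
They satisfy $\|\bm\phi_{jj'}\|_2\le4a^2$ and $\sum_{j'}\|\bm\phi_{jj'}\|_2^2\le4a^2$, and the same bounds hold for $\bm\psi$.
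\end{enumerate}
In particular,
\begin{equation}\label{eq:entry}
|E^\sigma_e|\le4a^2\min_{\ell\in\sigma}w_{\ell,e_\ell}\quad\text{if }|\sigma|\ge2,\qquad\text{and}\qquad|E_e|\le20a^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pE$, $\bm W$ and $\Delta$ produce $\bm E$, and write $\bm M=\bm D\times_1\bm L_1\times_2\bm L_2\times_3\bm L_3$. Then
\[
\bm M-\Xn=(\bm D\times_1\bm L_1-\bm D)\times_2\bm L_2\times_3\bm L_3+(\bm D\times_2\bm L_2-\bm D)\times_3\bm L_3+(\bm D\times_3\bm L_3-\Xn).
\]
By \eqref{eq:c1} and \eqref{eq:c2}, the three terms have seminorms at most $4\Delta$, $4\Delta$ and $3\Delta$. Since $|\pE g|\le\tn{g}$, we get $\|\bm E\|_\fro\le1$.

Constant orthogonal projectors do not increase $\tn{\cdot}$. Hence
\[
\bm G^{(\ell)}:=\frac{(\bm D\times_\ell\bm L_\ell)\times_\ell(\bm I-\bm P_\ell)}{11\Delta}=\frac{(\bm D\times_\ell\bm L_\ell-\Xn)\times_\ell(\bm I-\bm P_\ell)}{11\Delta}
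\]
has seminorm at most $3/11$. Let $w_{\ell,i}$ be the seminorm of its slice with $\ell$-th index $i$.

Write $\bm G_i=\bm G^{(1)}_{i::}$, $\bm f_j=\bm L_2(\bm I-\bm P_2)\bm e_j$ and $\bm h_k=\bm L_3(\bm I-\bm P_3)\bm e_k$. By \eqref{eq:c1}, for $\deg g\le3$,
\[
\tn{g\bm f_j}\le\tn{g\bm L_2\bm e_j}+\tn{\bm L_2(g\bm P_2\bm e_j)}\le2a\tn{g}.
\]
By Lagrange's identity, $\|\bm v\|_2^2\|\bm f_j\|_2^2-\langle\bm v,\bm f_j\rangle^2$ is a sum of squares. So $\tn{\langle\bm v,\bm f_j\rangle}\le2a\tn{\bm v}$ for $\deg\bm v\le3$. It follows that
\begin{equation}\label{eq:f1}
\tn{\bm f_j}\le2a,\qquad\tn{\bm G_i^\top\bm f_j}\le2aw_{1,i},\qquad\tn{\langle\bm f_j,\bm f_{j'}\rangle}\le4a^2 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:f2}
\sum_{j'}\tn{\langle\bm f_j,\bm f_{j'}\rangle}^2=\tn{(\bm I-\bm P_2)\bm L_2\bm f_j}^2\le4a^2 .
\end{equation}
The same bounds hold for $\bm h_k$, with $\bm G_i\bm h_k$ in place of $\bm G_i^\top\bm f_j$.

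Choose a linear map $\iota$ from the polynomials of degree at most $4$ to a Euclidean space with $\langle\iota g,\iota g'\rangle=\pE[gg']$. Apply it to polynomial vectors by stacking the images of the entries, and to polynomial matrices column by column.

For (a), note that $E^\sigma_{ijk}=(\bm P_2\bm e_j)^\top\bm E^\sigma_{i::}\bm P_3\bm e_k$.

For (b), we have $E^\sigma_{ijk}=\pE[\bm f_j^\top\bm G_i\bm L_3]\bm P_3\bm e_k$ and $\tn{\bm G_i\bm L_3}\le w_{1,i}$. Take $\bar{\bm f}_j=\iota\bm f_j$ and $\bar{\bm G}_i=\iota(\bm G_i\bm L_3)$.

For (c), we have $E^\sigma_{ijk}=\pE[\bm f_j^\top\bm G_i\bm h_k]$. Take $\bar{\bm h}_k=\iota\bm h_k$, $\bm x_{ij}=\iota(\bm G_i^\top\bm f_j)$ and $\bm y_{ik}=\iota(\bm G_i\bm h_k)$.

For (d), the left side equals $(\pE\langle\bm G_i,\sum_{j,k}Z_{jk}\bm f_j\bm h_k^\top\rangle)^2$. By Cauchy--Schwarz it is at most
\[
w^2\,\tn{\textstyle\sum_{j,k}Z_{jk}\bm f_j\bm h_k^\top}^2=w^2\sum_{j,k,j',k'}Z_{jk}Z_{j'k'}\,\pE\big[\langle\bm f_j,\bm f_{j'}\rangle\langle\bm h_k,\bm h_{k'}\rangle\big].
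\]
Take $\bm\phi_{jj'}=\iota\langle\bm f_j,\bm f_{j'}\rangle$ and $\bm\psi_{kk'}=\iota\langle\bm h_k,\bm h_{k'}\rangle$, and use \eqref{eq:f1} and \eqref{eq:f2}.

The construction is symmetric in the modes, and \eqref{eq:entry} follows from (a)--(c).
\end{proof}

Next we bound Rademacher averages over an \emph{arbitrary} set of positions.

\begin{lemma}\label{lem:bip}
Let $e$ range over at most $m$ elements. Each has labels $x_e\in\mathcal X$ and $y_e\in\mathcal Y$, and a fixed vector $\bm u_e$ of dimension at most $n$ and norm at most $1$. Suppose that $|\mathcal X|,|\mathcal Y|\le\min\{Q,n^2\}$. Then
\[
\Ex\sup\sum_e\epsilon_e\,\bm f_{x_e}^\top\bm G_{y_e}\bm u_e\le C\sqrt{mQ\log n},
\]
where the supremum is over real vectors and matrices with $\|\bm f_x\|_2\le1$ and $\|\bm G_y\|_\fro\le1$.
\end{lemma}
\begin{proof}
Let $\rho_x=m/Q+|\{e:x_e=x\}|$, and define $\rho_y$ likewise. Then $\sum_x\rho_x\le2m$ and $\sum_y\rho_y\le2m$. Put
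\[
\bm A_e=(\rho_{x_e}\rho_{y_e})^{-1/2}\,\bm e_{x_e}(\bm e_{y_e}\otimes\bm u_e)^\top,\qquad\bm A=\sum_e\epsilon_e\bm A_e .
\]
The matrix $\sum_e\bm A_e\bm A_e^\top$ is diagonal and $\sum_e\bm A_e^\top\bm A_e$ is block diagonal. Both have norm at most $Q/m$. Lemma~\ref{lem:tools}(i) gives $\Ex\|\bm A\|_2\le C\sqrt{(Q/m)\log n}$. By Cauchy--Schwarz over the coordinates of the $\bm f_x$, the sum in the statement is at most
\[
\|\bm A\|_2\Big(\sum_x\rho_x\|\bm f_x\|_2^2\Big)^{1/2}\Big(\sum_y\rho_y\|\bm G_y\|_\fro^2\Big)^{1/2}\le2m\|\bm A\|_2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:block}
Let $I_1,I_2,I_3\subseteq[n]$ have at most $q$ elements each, and let $\Lambda\subseteq I_1\times I_2\times I_3$ have at most $m$ elements. Then
\[
\Ex\sup\sum_{e\in\Lambda}\epsilon_eE^{[3]}_e\le Cw\sqrt{qma^3\log n}.
\]
The supremum is over any nonempty family of $\bm E\in\cE$ whose weights satisfy $w_{1,i}\le w$ for $i\in I_1$.
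\end{lemma}
\begin{proof}
\textbf{Step 1: heavy pairs.} Put $\lambda=am/q$. Call a pair $(i,j)$ heavy if more than $\lambda$ elements $(i,j,k)$ of $\Lambda$ extend it, and define heavy pairs $(i,k)$ likewise. There are at most $q/a$ heavy pairs of each kind.

To the elements with a heavy pair $(i,j)$, apply Lemma~\ref{lem:struct}(c) and Lemma~\ref{lem:bip}, with $x_e=k$, $y_e=(i,j)$, $\bm u_e=1$ and $Q=q/a\ge q$. They contribute at most $Ca^2w\sqrt{m(q/a)\log n}$, which has the required form. The remaining elements with a heavy pair $(i,k)$ are treated in the same way.

We may now assume that $\Lambda$ is nonempty and has no heavy pair. Then $\lambda\ge1$, and hence $m/q\ge1$.

\textbf{Step 2: Cauchy--Schwarz.} Partition $\Lambda$ into at most $2q$ groups, each with a common first index and at most $\lceil m/q\rceil\le2m/q$ elements. Write $e\sim e'$ if $e\ne e'$ and they lie in the same group. There are at most $2m^2/q$ such ordered pairs. Give each the labels $x=(e_2,e_2')\in I_2^2$ and $y=(e_3,e_3')\in I_3^2$. Cauchy--Schwarz over the groups and Lemma~\ref{lem:struct}(d) give
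\begin{equation}\label{eq:cs}
\Big(\sum_{e\in\Lambda}\epsilon_eE^{[3]}_e\Big)^2\le2qw^2\Big(16a^4m+\sum_{e\sim e'}\epsilon_e\epsilon_{e'}\langle\bm\phi_x,\bm\psi_y\rangle\Big).
\end{equation}
Let $\rho_x$ be $\lambda^2$ plus the number of pairs with label $x$, and define $\rho_y$ likewise. Using both bounds on $\bm\phi$,
\[
\sum_{x\in I_2^2}\rho_x\|\bm\phi_x\|_2^2\le\lambda^2\cdot4a^2q+\frac{2m^2}{q}\cdot16a^4=\frac{36a^4m^2}{q}.
\]
The same holds for $\bm\psi$. Put $\bm A_{e,e'}=(\rho_x\rho_y)^{-1/2}\bm e_x\bm e_y^\top$ if $e\sim e'$, and $\bm A_{e,e'}=\bm0$ otherwise. The matrix $\bm A=\sum_{e,e'}\epsilon_e\epsilon_{e'}\bm A_{e,e'}$ does not depend on $\bm E$, and
\begin{equation}\label{eq:off}
\sum_{e\sim e'}\epsilon_e\epsilon_{e'}\langle\bm\phi_x,\bm\psi_y\rangle\le\frac{36a^4m^2}{q}\,\|\bm A\|_2 .
\end{equation}

\textbf{Step 3: the norm of $\bm A$.} We bound the four matrices in Lemma~\ref{lem:chaos}. The matrix $\bm M_1\bm M_1^\top=\sum\bm A_{e,e'}\bm A_{e,e'}^\top$ is diagonal. Its entry at $x$ is a sum of at most $\rho_x$ terms, each at most $1/(\rho_x\lambda^2)$. So $\|\bm M_1\|_2\le1/\lambda$, and similarly $\|\bm M_2\|_2\le1/\lambda$.

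The matrix $\bm M_3$ has rows $(e,x)$, columns $(e',y)$ and entries at most $\lambda^{-2}$. A nonzero entry in row $(e,x)$ is determined by $e'$, and the pair $(e_1',e_2')$ is fixed by $e$ and $x$. This pair is not heavy, so the row has at most $\lambda$ nonzero entries. In column $(e',y)$ the pair $(e_1,e_3)$ is fixed, so the same bound holds for columns. Hence $\|\bm M_3\|_2\le1/\lambda$, and by symmetry $\|\bm M_4\|_2\le1/\lambda$.

Thus $\Ex\|\bm A\|_2\le C\lambda^{-1}\log n$, and the right side of \eqref{eq:off} has expectation at most $Ca^3m\log n$. Substitute this into \eqref{eq:cs} and apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $H=Ca^3\log^3n$ with $C$ large enough. For every $\Lambda\subseteq[n]^3$ with $m\ge1$ elements,
\[
\Ex\sup_{\bm E\in\cE}\sum_{e\in\Lambda}\epsilon_eE_e\le\sqrt{Hm}.
\]
\end{lemma}
\begin{proof}
We treat each $\sigma$ separately. If $|\sigma|\le1$, the projection $\bm E\mapsto\bm E^\sigma$ has diagonal entries at most $a^4$. Regard $\bm\epsilon$ as a tensor supported in $\Lambda$. Then $\langle\bm\epsilon,\bm E^\sigma\rangle\le\|\bm\epsilon^\sigma\|_\fro$, and $\Ex\|\bm\epsilon^\sigma\|_\fro^2\le a^4m$.

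Now let $|\sigma|\ge2$, and fix a choice of weights for each $\bm E$. Put $\omega(e)=\min_{\ell\in\sigma}w_{\ell,e_\ell}\le1$. The positions with $\omega(e)\le n^{-2}$ have total absolute contribution at most $4a^2mn^{-2}\le4a^2\sqrt m$, by \eqref{eq:entry}. It therefore suffices to treat $\cO(\log n)$ dyadic scales $w\in\{1,1/2,1/4,\dots\}$.

For a scale $w$ and $\ell\in\sigma$, let $B_{w,\ell}(\bm E)$ be the set of positions $e$ such that $w/2<\omega(e)\le w$ and $\ell$ is the first mode in $\sigma$ with $w_{\ell,e_\ell}\le w$. These sets are disjoint, and each is a Cartesian product. Each factor belonging to a mode in $\sigma$ has at most $q:=4/w^2$ elements. So for fixed $(w,\ell)$, at most $(n+1)^{3q}$ sets $B$ occur as $\bm E$ varies. For each of them put
\[
\xi_B=\sup\Big\{\sum_{e\in\Lambda\cap B}\epsilon_eE^\sigma_e\ :\ \bm E\in\cE,\ B_{w,\ell}(\bm E)=B\Big\}.
\]
We use the representation whose weights belong to mode $\ell$. If $|\sigma|=2$, then Lemma~\ref{lem:struct}(b) and Lemma~\ref{lem:bip} with $Q=q$ give $\Ex\xi_B\le Ca^2w\sqrt{mq\log n}$. If $|\sigma|=3$, then Lemma~\ref{lem:block} applies. Since $w\sqrt q=2$, in both cases $\Ex\xi_B\le C\sqrt{ma^3\log n}$.

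By \eqref{eq:entry}, changing one sign changes $\xi_B$ by at most $8a^2w$. Lemma~\ref{lem:tools}(iv) gives
\[
\Ex\max_B\xi_B\le C\sqrt{ma^3\log n}+Ca^2w\sqrt{mq\log n}\le C\sqrt{ma^3\log n}.
\]
Summing over the $\cO(\log n)$ pairs $(w,\ell)$ and over $\sigma$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rip}
If $p$ satisfies \eqref{eq:cond}, then with probability at least $1-n^{-2}$, every $\bm E\in\cE$ satisfies
\begin{equation}\label{eq:rip}
\|\bm E\|_\Omega\le6\|\bm E\|_\fro+\theta\qquad\text{and}\qquad\|\bm E\|_\fro\le6\|\bm E\|_\Omega+\theta .
\end{equation}
\end{lemma}
\begin{proof}
The case $p=1$ is trivial. Otherwise $1>p\ge C_0a^3\log^6n$ and $a^2\ge1/n$, so $n$ is large when $C_0$ is large.

Let $\tau_0$ be the largest power of two not exceeding $\theta n^{-3/2}/4$. Let $\mathcal D$ be the set of powers of two in $[\tau_0,10a^2]$, so that $|\mathcal D|\le C\log n$. Summing geometric series shows that, for $0\le z\le20a^2$,
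\begin{equation}\label{eq:layer}
z^2\le4\tau_0^2+12\sum_{\tau\in\mathcal D}\tau^2\,\mathbf 1[z\ge2\tau],\qquad\sum_{\tau\in\mathcal D}\tau^2\,\mathbf 1[z\ge\tau]\le\tfrac43z^2 .
\end{equation}

Fix $\tau\in\mathcal D$. Each $\bm E\in\cE$ defines a partial labeling of $[n]^3$: the label is $1$ where $|E_e|\ge2\tau$ and $0$ where $|E_e|<\tau$. Suppose that these labelings shatter a set $\Lambda$ of size $m\ge1$. By Lemma~\ref{lem:tools}(iii) and Lemma~\ref{lem:rad},
\[
\frac{m\tau}{2}\le\Ex\sup_{\bm E\in\cE}\sum_{e\in\Lambda}\epsilon_e\Big(|E_e|-\frac{3\tau}2\Big)=\Ex\sup_{\bm E\in\cE}\sum_{e\in\Lambda}\epsilon_e|E_e|\le\sqrt{Hm}.
\]
So $m\le4H/\tau^2$. Lemma~\ref{lem:partial} now gives a deterministic family $\mathcal F_\tau$ of subsets of $[n]^3$ with $\log|\mathcal F_\tau|\le CH\tau^{-2}\log^2n$. For every $\bm E\in\cE$, some $F\in\mathcal F_\tau$ satisfies
\begin{equation}\label{eq:sand}
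\{e:|E_e|\ge2\tau\}\subseteq F\subseteq\{e:|E_e|\ge\tau\}.
\end{equation}

Put $u_\tau=\log|\mathcal F_\tau|+4\log n$. For a fixed set $F$ we have $\Ex\exp(|F\cap\Omega|)\le\exp(2p|F|)$ and $\Ex\exp(-|F\cap\Omega|)\le\exp(-p|F|/2)$. By Markov's inequality and a union bound,
\begin{equation}\label{eq:count}
\tfrac12p|F|-u_\tau\le|F\cap\Omega|\le2p|F|+u_\tau\qquad(\tau\in\mathcal D,\ F\in\mathcal F_\tau)
\end{equation}
except with probability $2|\mathcal D|n^{-4}$. Also $|\Omega|\le2pn^3$ except with probability $\exp(-pn^3/3)$. The total failure probability is at most $n^{-2}$.

Sum \eqref{eq:layer} with $z=|E_e|$, once over $\Omega$ and once over $[n]^3$. Using \eqref{eq:sand} and \eqref{eq:count}, we get
\[
\|\bm E\|_\Omega^2\le32\|\bm E\|_\fro^2+R,\qquad\|\bm E\|_\fro^2\le32\|\bm E\|_\Omega^2+R,\qquad R:=8n^3\tau_0^2+\frac{24}{p}\sum_{\tau\in\mathcal D}\tau^2u_\tau .
\]
Here $8n^3\tau_0^2\le\theta^2/2$, and
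\[
\sum_{\tau\in\mathcal D}\tau^2u_\tau\le CH\log^3n+Ca^4\log n\le Ca^3\log^6n .
\]
So $R\le\theta^2$ when $C_0$ is large enough.
\end{proof}

From now on we work on the event \eqref{eq:rip}, and all arguments are deterministic. The next lemma is the tensor form of the sparsification estimate in \cite{Yi,HSGD}.

\begin{lemma}\label{lem:trim}
Suppose that $\|\bm W-\Xn\|_\fro\le\Delta$, and that $\bm W-\Xn=\beta\bm E$ with $\bm E\in\cE$ and $0<\beta\le22\Delta$. Then $\bm Z:=\bm Y-\Gamma(\bm Y-\Pi_\Omega\bm W)$ satisfies
\[
\|\bm Z-\Xn\|_\Omega\le29\theta\Delta+2\zeta .
\]
\end{lemma}
\begin{proof}
Write $\bm R:=\bm Y-\Pi_\Omega\bm W=\bm V+\Sn$, where $\bm V=\Pi_\Omega(\Xn-\bm W+\bm N)$. By \eqref{eq:rip},
\[
\|\bm V\|_\Omega\le6\Delta+22\theta\Delta+\zeta\le7\Delta+\zeta .
\]
Let $\Phi_1$ be the set of selected positions. Let $\Phi_2$ be the part of the support of $\Sn$ that is not selected, and put $\Phi=\Phi_1\cup\Phi_2$. The tensor $\bm Z-\Xn$ equals $\beta\bm E$ on $\Phi_1$, equals $\beta\bm E+\bm R$ on $\Phi_2$, and equals $\bm N$ on $\Omega\setminus\Phi$. Hence
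\begin{equation}\label{eq:split}
\|\bm Z-\Xn\|_\Omega\le\beta\|\Pi_\Phi\bm E\|_\Omega+\|\Pi_{\Phi_2}\bm R\|_\Omega+\zeta .
\end{equation}

The set $\Phi$ has at most $(\gamma+1)s$ elements in each slice. By Lemma~\ref{lem:struct}(a) and \eqref{eq:entry}, each of the eight components satisfies $\|\Pi_\Phi\bm E^\sigma\|_\fro^2\le16a^4(\gamma+1)s$. Therefore, by \eqref{eq:cond},
\[
\|\Pi_\Phi\bm E\|_\Omega\le32\mu r\sqrt{(\gamma+1)\alpha}\le\theta .
\]

Let $e\in\Phi_2$. In some slice $J$ through $e$, more than $\gamma s$ observed residuals have magnitude at least $|R_e|$. More than $(\gamma-1)s$ of them are free of outliers, and there $\bm R=\bm V$. So
\[
R_e^2\le\frac{\|\Pi_J\bm V\|_\fro^2}{(\gamma-1)s}.
\]
Each slice is used by at most $s$ elements of $\Phi_2$, and each position lies in three slices. Thus $\|\Pi_{\Phi_2}\bm R\|_\Omega^2\le\frac{3}{\gamma-1}\|\bm V\|_\Omega^2=\theta^2\|\bm V\|_\Omega^2$. The right side of \eqref{eq:split} is now at most $22\theta\Delta+\theta(7\Delta+\zeta)+\zeta$.
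\end{proof}

\subsection{Proof of Theorem~\ref{thm:init} (initialization)}\label{app:init}

Evaluation at zero is $(\bm0,\Delta)$-admissible for every $\Delta>0$. Hence
\begin{equation}\label{eq:zero}
-\Xn/(11\Delta)\in\cE\qquad\text{whenever }\Delta\ge\|\Xn\|_\fro .
\end{equation}
Put $\Delta=\|\Xn\|_\fro$ and $\bm Z=\bm Y-\Gamma(\bm Y)$. Lemma~\ref{lem:trim} with $\bm W=\bm0$ gives $\|\bm Z-\Xn\|_\Omega\le29\theta\Delta+2\zeta$. By the second inequality in \eqref{eq:rip},
\[
\Delta\le6\|\Xn\|_\Omega+11\theta\Delta\le6\|\bm Z\|_\Omega+185\theta\Delta+12\zeta .
\]
Since $185\theta<1/4$, this gives $\Delta\le8\|\bm Z\|_\Omega+16\zeta=\Delta_0$. By the first inequality in \eqref{eq:rip}, $\|\bm Z\|_\Omega\le(6+40\theta)\Delta+2\zeta$. So $\Delta_0\le49\Delta+32\zeta$.\qed

\subsection{Proof of Theorem~\ref{thm:conv} (linear convergence)}\label{app:conv}

\textbf{Error bound.} We show by induction that $(\bm W,\Delta)=(\bm X^{(t)},\Delta_t)$ satisfies the hypotheses of Lemma~\ref{lem:trim}. For $t=0$ this follows from \eqref{eq:zero}.

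Suppose that it holds for $t$. Then $\Xn\in\cK(\bm X^{(t)},\Delta_t)$, so \eqref{eq:X} and Lemma~\ref{lem:trim} give
\[
\|\bm X^{(t+1)}-\Xn\|_\Omega\le2(29\theta\Delta_t+2\zeta)+\theta\Delta_t=59\theta\Delta_t+4\zeta .
\]
By the definition of $\cE$, we have $\bm X^{(t+1)}-\Xn=\beta\bm E$ with $\bm E\in\cE$ and $\beta=11\Delta_t\le22\Delta_{t+1}$. Now \eqref{eq:rip} gives
\[
\|\bm X^{(t+1)}-\Xn\|_\fro\le6(59\theta\Delta_t+4\zeta)+11\theta\Delta_t=365\theta\Delta_t+24\zeta\le\Delta_{t+1}.
\]
This completes the induction. The formula for $\Delta_t$ follows from its recursion.

\medskip
\textbf{Running time.} Only \eqref{eq:X} needs attention. Write $\bm W=\bm X^{(t)}$ and $\Delta=\Delta_t$, and substitute $\bm D=\bm W+\Delta\bm D'$. The unknowns are the $n^{\cO(1)}$ values of $\pE$ on the nonconstant monomials in $\bm D'$ and the $\bm L_\ell$. By \eqref{eq:c1} and \eqref{eq:c2}, every monomial of degree at most $4$ has seminorm at most $16$. So all the unknowns lie in $[-256,256]$.

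Put $\varepsilon=\Delta/(4\|\Xn\|_\fro+4\Delta)$. Since $\Delta\ge2^{-t}\|\Xn\|_\fro$, we have $\varepsilon\ge2^{-t-3}$. Consider the point $\bm D=\Xn$, $\bm L_\ell=(1-\varepsilon)\bm P_\ell$. On a cube of side $\varepsilon n^{-C}$ around it, the inequalities
\[
\|\bm L_\ell\|_2\le1,\qquad\|\bm L_\ell\bm e_i\|_2\le a,\qquad\|\bm D'\|_\fro\le2,\qquad\Delta^{-1}\|\bm D\times_\ell\bm L_\ell-\bm W\|_\fro\le2
\]
all hold with slack at least $\varepsilon n^{-C'}$, for suitable absolute constants $C$ and $C'$. A polynomial of degree at most $4$ with a unit coefficient vector has mean square at least $(\varepsilon/n)^{\cO(1)}$ on this cube. Averaging over the cube therefore satisfies every linear matrix inequality with margin $(\varepsilon/n)^{\cO(1)}$. The coefficients of these inequalities are at most $(n/\varepsilon)^{\cO(1)}$, so the feasible set contains a ball of radius $(\varepsilon/n)^{\cO(1)}$.

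The objective is convex, and by Lemma~\ref{lem:struct} it varies by at most $22\Delta/\sqrt p$ on the feasible set. The ellipsoid method \cite{GLS} thus finds a feasible point satisfying \eqref{eq:X} in $(n(t+1))^{\cO(1)}$ operations.\qed

\section{Supporting lemmas}

\begin{lemma}[Standard inequalities]\label{lem:tools}
Let $\epsilon_e$ and $\epsilon'_e$ be independent uniform signs.
\begin{enumerate}
\item[(i)] \emph{Matrix Khintchine inequality \cite{Tropp}.} For fixed $d_1\times d_2$ matrices $\bm A_e$,
\[
\Ex\Big\|\sum_e\epsilon_e\bm A_e\Big\|_2\le C\sqrt{\log(d_1+d_2)}\,\max\Big\{\Big\|\sum_e\bm A_e\bm A_e^\top\Big\|_2,\Big\|\sum_e\bm A_e^\top\bm A_e\Big\|_2\Big\}^{1/2}.
\]
\item[(ii)] \emph{Decoupling \cite{dlPG}.} For fixed matrices $\bm A_{e,e'}$,
\[
\Ex\Big\|\sum_{e\ne e'}\epsilon_e\epsilon_{e'}\bm A_{e,e'}\Big\|_2\le C\,\Ex\Big\|\sum_{e\ne e'}\epsilon_e\epsilon'_{e'}\bm A_{e,e'}\Big\|_2 .
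\]
\item[(iii)] \emph{Contraction \cite{LT,BLM}.} For a bounded set $V$ of vectors, $\Ex\sup_{\bm v\in V}\sum_e\epsilon_e|v_e|\le\Ex\sup_{\bm v\in V}\sum_e\epsilon_ev_e$.
\item[(iv)] \emph{Bounded differences and maxima \cite{BLM}.} Let $\xi_1,\dots,\xi_M$ be functions of $m$ signs, each changing by at most $b$ when one sign is changed. Then $\Ex\max_h\xi_h\le\max_h\Ex\xi_h+b\sqrt{m\log M}$.
\end{enumerate}
\end{lemma}

The next lemma is the usual iteration of the Khintchine inequality, which goes back to \cite{HP}.

\begin{lemma}\label{lem:chaos}
Let $\bm A_{e,e'}$ be matrices of a common size with $\bm A_{e,e}=\bm0$. Suppose that their dimensions and the number of indices $e$ are at most $n^3$. Let $\bm M_1$ be the block row and $\bm M_2$ the block column formed by all the $\bm A_{e,e'}$. Let $\bm M_3$ have $\bm A_{e,e'}$ in block position $(e,e')$, and let $\bm M_4$ have it in block position $(e',e)$. Then
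\[
\Ex\Big\|\sum_{e,e'}\epsilon_e\epsilon_{e'}\bm A_{e,e'}\Big\|_2\le C\log n\,\max_{h\le4}\|\bm M_h\|_2 .
\]
\end{lemma}
\begin{proof}
Decouple, and put $\bm B_e=\sum_{e'}\epsilon'_{e'}\bm A_{e,e'}$. Condition on $\bm\epsilon'$. By Lemma~\ref{lem:tools}(i), the expectation is at most $C\sqrt{\log n}$ times the sum of the norms of the block row and the block column formed by the $\bm B_e$. Each of these is a Rademacher series in $\bm\epsilon'$. A second application of Lemma~\ref{lem:tools}(i) bounds the first in terms of $\bm M_1$ and $\bm M_4$, and the second in terms of $\bm M_2$ and $\bm M_3$.
\end{proof}

A \emph{partial labeling} assigns labels in $\{0,1\}$ to some of the points of a set. A family of partial labelings \emph{shatters} $\Lambda$ if every element of $\{0,1\}^\Lambda$ is the restriction of some member.

\begin{lemma}[\cite{AHHM}]\label{lem:partial}
Let $\mathcal H$ be a nonempty family of partial labelings of $M$ points that shatters no set of size greater than $d$. There is a family of at most $(M+1)^{d\log_2(M+1)}$ total labelings that contains an extension of every member of $\mathcal H$.
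\end{lemma}
\begin{proof}
Let $\nu(\mathcal G)$ be the number of sets shattered by $\mathcal G$, so that $\nu(\mathcal H)\le(M+1)^d$. Let $\mathcal G_{x,b}$ consist of the members of $\mathcal G$ that give $x$ the label $b$. No set shattered by $\mathcal G_{x,b}$ contains $x$. If both $\mathcal G_{x,0}$ and $\mathcal G_{x,1}$ shatter $\Lambda$, then $\mathcal G$ shatters $\Lambda\cup\{x\}$. Hence $\nu(\mathcal G_{x,0})+\nu(\mathcal G_{x,1})\le\nu(\mathcal G)$.

Given $h\in\mathcal H$, start with $\mathcal G=\mathcal H$ and visit the points in a fixed order. At $x$, predict the label $b$ that maximizes $\nu(\mathcal G_{x,b})$, choosing $0$ in a tie. If $h(x)=1-b$, record a mistake, output $1-b$, and replace $\mathcal G$ by $\mathcal G_{x,1-b}$. Otherwise output $b$.

The output extends $h$ and is determined by the set of mistakes. Each mistake at least halves $\nu(\mathcal G)$, and $\nu(\mathcal G)\ge1$ because $h$ remains in $\mathcal G$. So there are at most $d\log_2(M+1)$ mistakes.
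\end{proof}

\end{document}
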